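\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,parskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Fixation beyond the conjectured threshold\\ in the one-dimensional Axelrod model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Axelrod model each agent has $F$ cultural features, each feature takes one of $q$ states, and neighbours imitate one another at a rate proportional to their similarity. The one-dimensional model was conjectured to remain fragmented when $F<q$ and to approach consensus when $F>q$. For $F\ge 3$, fixation has been proved when $F$ is at most about $0.567q$.

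We show that there is $\delta>0$ such that, for all large $q$, the model fixates in a fragmented state whenever $F\le(1+\delta)q$. So the first half of the conjecture holds with at most finitely many exceptions, and the second half is false.
\end{abstract}

\section{Introduction}
Axelrod \cite{Ax} proposed his model in order to explain how cultural differences can persist among people who become more alike whenever they interact. Agents with nothing in common do not interact at all, so the process has very many absorbing states. Castellano, Marsili and Vespignani \cite{CMV} observed in two-dimensional simulations that the final state undergoes a phase transition as the initial diversity grows. Vilone, Vespignani and Castellano \cite{VVC} found a transition in one dimension too, and their mean-field analysis placed it at $F=q$. The resulting conjecture was taken up by Lanchier \cite{La}, and stated for the infinite line by Lanchier and Schweinsberg \cite{LSw}:
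\begin{itemize}
\item[(a)] different cultures coexist when $F<q$;
\item[(b)] the model clusters when $F>q$.
\end{itemize}
Clustering was proved for $F=q=2$ in \cite{La}, and for $q=2$ and arbitrary $F$ in \cite{LSw}. Lanchier and Scarlatos \cite{LSc} proved fixation for $F=2<q$, and for $F\le cq$, where $c\approx0.567$ solves $e^{-c}=c$. See \cite{Bo} for a recent account of the rigorous literature. The constant $0.567$ comes from comparing the number of mobile disagreements with the number needed to destroy all frozen boundaries. That comparison can say nothing once $F\ge q$.

The purpose of this paper is to prove (a) for all large $q$ and to refute (b). We note that the simulations in \cite{VVC} for $F=10$ already put the transition near $q=7$, below the mean-field value.

Our argument has parallels with the work of Barmpalias, Elwes and Lewis-Pye \cite{BEL} on Schelling segregation. In order to show that a process avoids an accessible outcome, they use a counting argument to identify \emph{safe states}, and they follow the process only until it reaches one. Up to that time they enclose all cascades in an \emph{infected area}, which overestimates the damage but is easier to control. They also use \emph{stable intervals} as barriers to cascades. We borrow these three terms for analogous notions in the Axelrod model, where the outcome to be avoided is consensus.

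\begin{table}[t]
\centering
\caption{Behaviour of the Axelrod model on $\Z$.}
\begin{tabular}{lll}
\toprule
Parameters & Outcome & Reference\\
\midrule
$q=2$, \ $F\ge2$ & Clustering & \cite{La,LSw}\\
$F=2$, \ $q\ge3$ & Fixation & \cite{LSc}\\
$F\le0.567q$ & Fixation & \cite{LSc}\\
$F\le(1+\delta)q$, \ $q$ large & Fixation & Theorem \ref{th:main}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Definition of the model}
Each site $x\in\Z$ has a \emph{culture} $\eta_t(x)\in\{1,\dots,q\}^F$, whose coordinates are its \emph{features}. The initial cultures are independent and uniform. Each pair of neighbours interacts at a rate equal to the fraction of features on which they agree. If their cultures are not identical, one of the features on which they differ is chosen uniformly. One of the two agents, chosen by a fair coin, then copies this feature from the other.

The model \emph{clusters} if $\PP[\eta_t(x)=\eta_t(y)]\to1$ for all $x,y$, and \emph{coexists} otherwise. It \emph{fixates} if almost surely every site changes its culture finitely often. Two neighbours form a \emph{permanent boundary} if they differ in every feature at all times $t\ge0$. We write $\pi(F,q)$ for the probability of this event.

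\subsection{Our results}
\begin{thm}[Main result]\label{th:main}
There are constants $\delta,\pi_0>0$ and $q_0$ such that, if $q\ge q_0$ and $F\le(1+\delta)q$, then the Axelrod model on $\Z$ fixates and $\pi(F,q)\ge\pi_0$.
\end{thm}

\begin{coro}[The conjectured phase diagram]
The model coexists for all but finitely many pairs $(F,q)$ with $F\le q$. It also coexists for infinitely many pairs with $F>q$, including $F=q+1$ for every large $q$.
\end{coro}

The constants come from a compactness argument and are not explicit. In particular we do not locate the true threshold, and finitely many cases of (a) are left undecided.

Section \ref{se:safe} reduces the theorem to a statement about a random medium in which $F$ and $q$ no longer appear. Sections \ref{se:inf} and \ref{se:flow} prove that statement. Four technical lemmas are stated there without proof, and they are established in the appendix, Section \ref{se:app}.

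Some ingredients have precedents outside \cite{BEL}. The particle representation is from \cite{LSw,LSc}. Inequality \eqref{eq:count} is essentially the counting argument of \cite{La,LSc}. Coarsening procedures which treat the shortest intervals first and preserve independence are familiar from \cite{BDG}. The recursion of Section \ref{se:flow} is of Kosterlitz--Thouless type, like those in \cite{DR,GVS}, although we use no result from these papers.

\section{Particles and reaching a safe state}\label{se:safe}
\subsection{Blockades and counting}
Let edge $x$ join the sites $x$ and $x+1$. It carries a \emph{particle} at \emph{level} $i$ if these sites differ in feature $i$, and a \emph{hole} otherwise. On an edge with $j$ particles, each particle jumps at rate $1/j-1/F$, to the left or right with equal probability. So a nonempty edge with $h$ holes \emph{emits} particles at total rate $h/F$. An edge with $F$ particles is a \emph{blockade}. Particles which are not in a blockade are \emph{active}.

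A \emph{collision} occurs when a particle jumps onto another of the same level. The two annihilate with probability $1/(q-1)$ and otherwise coalesce, independently of the past \cite{LSc}. To see this, give each particle the difference modulo $q$ of the two states that it separates. These labels are independent and uniform on the nonzero residues, and the rates do not depend on them. The sum of two labels is zero with probability $1/(q-1)$, and is otherwise uniform on the nonzero residues.

Let $a(t)$ be the expected number of active particles on an edge. Consider a finite period which starts at $t_0$. Let $D$, $N$ and $K$ be the expected numbers, per edge, of blockades destroyed, of blockades created, and of collisions on edges which are not blockades. The expected number of jumps onto blockades is $(q-1)D$, and each of them removes an active particle. A destruction activates $F-1$ particles and a creation deactivates $F$. By translation invariance, and since $a(t)\ge0$,
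\begin{equation}\label{eq:count}
(q-F)D+FN+K\le a(t_0).
\end{equation}
This disposes of the case $F\le q/2$, $q\ge3$. An edge is then initially a blockade with probability $(1-1/q)^F\ge0.54$. So $a(0)\le0.46F$, which gives $D\le0.46$ and $\pi(F,q)\ge0.08$.

When $F\ge q$ the first term of \eqref{eq:count} is of no use, but the other two still are. The next lemma says that a state with few active particles is \emph{safe}.

\begin{lem}[Safe states]\label{le:safe}
Suppose that $0<\epsilon\le1/2$, that $q/2\le F\le q+\epsilon F$ with $F$ sufficiently large, and that $a(t_0)\le\epsilon F$. The probability that edges $0$ and $1$ are both blockades at time $t_0$, and that one of them is later destroyed, is at most $1440\epsilon$.
\end{lem}

\subsection{Stable intervals}
From now on we consider a sequence of models with $q\to\infty$ and $F/q\to C\in[1/2,1]$. An event holds \emph{with high probability} if its probability tends to $1$ along the sequence. Put $p=e^{-C}\ge1/e$ and $\Theta=F\log F$.

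Initially a typical edge has a bounded number of holes. An edge with few holes emits so slowly that it absorbs almost everything which lands on it, for a time of order $\Theta$. Then it empties in time $o(\Theta)$. Particles which land on a destroyed blockade during this delay are wasted, and \eqref{eq:count} alone does not detect this waste. The following definitions describe it in the limit.

\begin{defi}[The medium]
In the medium, each edge is an \emph{initial blockade} with probability $p$. Each initial blockade has a left and a right \emph{resistance}, exponentially distributed with mean $1$. All of these choices are independent.
\end{defi}

We couple the models with the medium so that, on any fixed finite set of edges, the initial blockades agree with high probability. If a resistance is $R$, the first annihilation from that side occurs at collision number $\lceil R/\log\frac{q-1}{q-2}\rceil$ from that side. This number has the correct geometric law, and it is at least $(R-o(1))F$.

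\begin{defi}[Schedules and stable intervals]\label{de:stable}
Let $x_0<x_1$ be initial blockades, and let $\rho\colon[x_0,x_1]\to\{1,2,\dots,\infty\}$ satisfy $\rho(x_0)=\rho(x_1)=\infty$. An edge $v>x$ is \emph{exposed} to $x$ if $\rho(v)<\rho(x)$ and $\rho(u)\le\rho(v)$ for all $x<u<v$. The \emph{load} on $x$ from the right is
\[
\sum_{v\text{ exposed to }x}\frac{v'-v}{v'-x},\qquad\text{where }v'=\min\{u>v:\rho(u)\ge\rho(v)\}.
\]
The load from the left is defined symmetrically. We call $\rho$ a \emph{schedule} if every initial blockade $x$ with $\rho(x)<\infty$ satisfies:
\begin{itemize}
\item[(S1)] $\rho(u)<\rho(x)$ for every $u$ which is not an initial blockade;
\item[(S2)] on at least one side, the load on $x$ is at least its resistance.
\end{itemize}
The interval $[x_0,x_1]$ is \emph{stable} if, under every schedule, the loads on $x_0$ from the right and on $x_1$ from the left are less than the corresponding resistances.
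\end{defi}

One should think of $\rho(v)$ as the step at which edge $v$ empties. The load, multiplied by $F$, bounds the number of particles that $x$ receives beforehand. We make no attempt to find the actual order in which the edges empty.

\begin{prop}[Partition into stable intervals]\label{pr:part}
For $1/e\le p<1$ there is a set $W$ of initial blockades, defined from the medium in a translation-invariant way, with $\PP[0,1\in W]>0$. Almost surely $W$ is unbounded in both directions, and the interval between any two consecutive points of $W$ is stable.
\end{prop}

\begin{lem}[Safe state arrival]\label{le:arrival}
For each fixed $T$, with high probability either $0\notin W$ or edge $0$ is a blockade throughout $[0,T\Theta]$. For each $\epsilon>0$ there is $T$ such that, for all large $F$, we have $a(t_0)\le\epsilon F$ for some $t_0\le T\Theta$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:main}]
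By Lemmas \ref{le:safe} and \ref{le:arrival}, along every sequence of the above kind we have $\liminf\pi(F,q)\ge\PP[0,1\in W]>0$. If no suitable $\delta,\pi_0,q_0$ existed, there would be pairs with $q_k\ge k$, $F_k\le(1+1/k)q_k$ and $\pi(F_k,q_k)<1/k$. Eventually $F_k>q_k/2$, so along a subsequence $F_k/q_k$ converges to a point of $[1/2,1]$. This is a contradiction.

The process is a translation-invariant function of independent variables. So, by ergodicity, every site lies between two permanent boundaries. Only finitely many jumps occur between them, by Lemma \ref{le:pot}(a) below.
\end{proof}

\section{Infected area view of the medium}\label{se:inf}
It remains to construct $W$. We do this by a procedure which deletes initial blockades. Its stages are unrelated to the time of the Axelrod process.

\subsection{The procedure}
A \emph{cell} is an interval between consecutive initial blockades, together with the two resistances which face it. The cells are independent, and have length $g$ with probability $P_g=p(1-p)^{g-1}$. Put
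\[
h_g=\sum_{j=2}^g\frac1j,\qquad s_g=e^{-h_g}.
\]
A \emph{wall} is an initial blockade which has not been deleted. A \emph{segment} is an interval between consecutive walls, and it is labelled either \emph{settled} or \emph{infected}. A \emph{cluster} is a maximal sequence of walls joined by settled segments, possibly a single wall.

Each end of a segment receives \emph{charges}. The wall there \emph{breaks} when the sum of these charges reaches its resistance on the side facing the segment. Each end of an infected segment also has an integer \emph{depth} $y$.

The stages are numbered $\ell=12,13,\dots$, and each consists of rounds. In a round some ends are charged, and every break starts a \emph{cascade} as follows. If the segment beyond the broken wall is settled, it is annexed. Its far end becomes the new end, keeps its previous charges, and inherits the depth $y$. Then:
\begin{itemize}
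\item if $y<\ell$, the new end is charged $y/(y+1)$ and its depth becomes $y+1$;
\item if $y=\ell$, the new end is charged $1$ and its depth stays $\ell$.
\end{itemize}
This is repeated until a wall withstands its charge or the whole cluster is broken. Each cascade is computed as if it were the only one, and then all broken walls are deleted. If a whole cluster is deleted, the infected segments on its two sides merge.

In the first round of stage $12$, both ends of each cell of length $g$ are charged $h_g$. The cell is settled if both withstand this charge. Otherwise it is infected, its depths are set to $\min(g,12)$, and its breaks start cascades.

In every other round of stage $\ell$, consider the ends of infected segments whose depth $y$ is less than both $\ell$ and the length of the segment. Each is charged $1/(y+1)$, and its depth becomes $y+1$ before any cascade starts. After all rounds of stage $\ell$, the infected segments of length at most $\ell$ are relabelled as settled.

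Stage $12$ has infinitely many rounds, but only finitely many of them affect a given bounded interval. After stage $\ell$, every infected segment has length greater than $\ell$ and both depths equal to $\ell$. So each later stage has only one round.

\begin{lem}[Soundness]\label{le:sound}
Every settled segment is a stable interval.
\end{lem}

Let $W$ be the set of walls which are never deleted. The interval between two consecutive points of $W$ is eventually a single segment, and hence eventually settled. So we need to show that $W$ has positive density.

\subsection{Renewal structure}
A \emph{word} is a finite sequence of cells. We give the words with $k$ cells their product law, for each $k\ge0$, and call the sum of these measures the \emph{weight}. The procedure can be run on a word or on a half-line. We say that it \emph{survives} as long as no outermost wall breaks.

Nothing on one side of an unbroken wall affects the other side. Hence the surviving words are exactly the concatenations of surviving words with a single segment, and this factorisation is unique.

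Let $\nu_\ell$ be the weight restricted to surviving words with a single segment after stage $\ell$. Let $\sigma_\ell$ be the probability that a half-line survives stage $\ell$. If $\sigma_\ell>0$, the walls have density $p\sigma_\ell^2$. Moreover, given that there is a wall at $0$, the segments to its right are independent with law $\nu_\ell$. We have $\sigma_{12}>0$, since it suffices that the first cell is infected and has length $2$, and that the first resistance exceeds $h_{12}$.

Let $c_\ell$ be the $\nu_\ell$-mass of the settled segments. The procedure only tests whether resistances exceed the charges made so far. So, given its history, the unused parts of the resistances of the walls are independent and exponential with mean $1$. Define
\[
z(c)=\sum_{j\ge1}c^je^{-1}(1-e^{-1})^{j-1}=\frac{c}{e-(e-1)c},\qquad\theta(c)=1-z(c),\qquad\theta_\ell=\theta(c_\ell).
\]
At stage $\ell>12$ an end is charged $1/\ell$, and each step of a cascade charges $1$. Let $J$ be the number of walls that this would break in an unlimited cluster. Then
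\begin{equation}\label{eq:chi}
\chi_\ell:=\EE\big[c_{\ell-1}^J\big]=1-\theta_{\ell-1}(1-e^{-1/\ell})\ge e^{-\theta_{\ell-1}/\ell}.
\end{equation}

\begin{lem}[A sufficient condition]\label{le:half}
If $\theta_\ell<1/2$ for some $\ell$, then the conclusion of Proposition \ref{pr:part} holds.
\end{lem}
\begin{proof}
A half-line which has survived stage $\ell-1$ survives stage $\ell$ exactly when its first $J$ segments are settled. So $\sigma_\ell=\chi_\ell\sigma_{\ell-1}$. The sequence $c_\ell$ is nondecreasing, since a settled word stays settled when it is run on its own. By \eqref{eq:chi} and the hypothesis, $\sigma_\ell^2\ge\kappa\ell^{\gamma-1}$ for some $\kappa,\gamma>0$.

The infected segments have density $p\sigma_\ell^2(1-c_\ell)$, and each has length greater than $\ell$. Hence $1-c_\ell=O(\ell^{-\gamma})$. Since $\theta(c)\le e(1-c)$, the series $\sum\theta_\ell/\ell$ converges, and so $\sigma_\infty:=\lim\sigma_\ell>0$. A cell of length $1$ is always settled, so $\PP[0,1\in W]=p^2\sigma_\infty^2>0$. Ergodicity and Lemma \ref{le:sound} give the remaining claims.
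\end{proof}

\section{Bounding the infected area when $p\ge1/e$}\label{se:flow}
For $p=1/e$ the initial value of $\theta$ is about $0.73$. It decreases as more segments settle. We show that it must pass $1/2$. Suppose for a contradiction that $\theta_\ell\ge1/2$ for all $\ell$.

Let $U_\ell=1/(1-c_\ell)$. This is the weight of the surviving words with no infected segment, including the empty word. We have
\begin{equation}\label{eq:thetaU}
\theta_\ell=\frac{e}{e-1+U_\ell},\qquad\text{so}\qquad U_\ell\le1+e.
\end{equation}
Let $\Lambda_\ell$ be the integral of the length over the settled part of $\nu_\ell$. We write $c_*,U_*,\Lambda_*$ for the corresponding quantities for settled cells. So $c_*=\sum_gP_gs_g^2$ and $\Lambda_*=\sum_ggP_gs_g^2$.

If a surviving word has an infected segment, its \emph{core} runs from the start of its first infected segment to the end of its last. Let $E(n)$ be the weight of the surviving words whose core has length at most $n$. We will maintain a linear lower bound on $E$. Since $E(\ell)=0$ after stage $\ell$, this bound forces $U_\ell$ to grow.

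\begin{lem}[The first stage]\label{le:first}
If $1/e\le p<1$ then $c_*\ge1/2$ and $\Lambda_*\le1$. Just before the relabelling at the end of stage $12$,
\[
U_*+E(n)\ge2.17+0.0256\,(n-11)\qquad\text{for all integers }n\ge12.
\]
\end{lem}

Put $\beta_{12}=0.0256$, $d_{12}=0$ and $\Delta_{12}=U_{12}-2.17$. For $\ell>12$ put
\[
\beta_\ell=\beta_{\ell-1}e^{-2\theta_{\ell-1}/\ell},\qquad
d_\ell=\frac{2(1-e^{-1/\ell})\,z'(c_{\ell-1})\Lambda_{\ell-1}}{\chi_\ell},\qquad
\Delta_\ell=U_\ell-U_{\ell-1}.
\]
Let $n_\ell=11+\sum_{m=12}^\ell(d_m+\Delta_m/\beta_m)$.

\begin{lem}[Persistence of the linear bound]\label{le:lin}
After stage $\ell$ we have $E(n)\ge\beta_\ell(n-n_\ell)$ for all integers $n$. In particular $n_\ell\ge\ell$.
\end{lem}
\begin{proof}
Relabelling never lengthens a core. The words which lose their core altogether have total weight equal to the increase in $U$. So relabelling does not decrease $U+E(n)$. For $\ell=12$ and $n\ge12$ the claim now follows from Lemma \ref{le:first}. Since $E(12)=0$ we get $n_{12}\ge12$, and the claim for $n<12$ is then trivial.

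Let $\ell>12$ and $c=c_{\ell-1}$. A surviving word with a core consists of that core and an arbitrary sequence of settled segments on each side. A cascade stops when it reaches an infected segment. So only the two outer ends of the core can affect the survival of the word.

If one of these ends breaks $J$ walls, then at least $J$ settled segments are needed on that side. This multiplies the weight by $c^J$, and the first $J$ of those segments join the core. So the round convolves $E$ twice with a measure of mass $\chi_\ell$ and first moment
\[
\EE[Jc^{J-1}]\,\Lambda_{\ell-1}=(1-e^{-1/\ell})z'(c)\Lambda_{\ell-1}=\chi_\ell d_\ell/2.
\]
After the round, $E(n)\ge\chi_\ell^2\beta_{\ell-1}(n-n_{\ell-1}-d_\ell)$. By \eqref{eq:chi}, and since $E\ge0$, we may replace $\chi_\ell^2\beta_{\ell-1}$ by $\beta_\ell$. Relabelling then subtracts at most $\Delta_\ell$.
\end{proof}

By Lemma \ref{le:lin}, the partial sums of $d_\ell+\Delta_\ell/\beta_\ell-1$ are nonnegative. In particular $U_{12}>2.17$. Summation by parts shows that, for every nonincreasing sequence $w_\ell\ge0$,
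\begin{equation}\label{eq:abel}
\sum_{\ell\ge12}w_\ell\beta_\ell\le\sum_{\ell>12}w_\ell\beta_\ell d_\ell+\sum_{\ell\ge12}w_\ell\Delta_\ell.
\end{equation}

We first estimate the terms involving $d_\ell$. With $\theta=\theta_{\ell-1}$, equation \eqref{eq:chi} gives
\[
\frac{2(1-e^{-1/\ell})}{\chi_\ell}=\frac2\theta\Big(\frac1{\chi_\ell}-1\Big)\le\frac{e^{2\theta/\ell}-1}{\theta},
\qquad\text{so}\qquad
\beta_\ell d_\ell\le\frac{z'(c_{\ell-1})}{\theta_{\ell-1}}\Lambda_{\ell-1}(\beta_{\ell-1}-\beta_\ell).
\]
Writing $c_{11}=c_*$, we have $\Lambda_\ell\le1+\sum_{m=12}^\ell m(c_m-c_{m-1})$. Since $2\theta_\ell\ge1$, the sequence $(\ell+1)\beta_\ell$ is nonincreasing, so $m\beta_m\le13\beta_{12}$. Let $k\ge0$ be a nonincreasing function on $[1/2,e/(1+e)]$. Exchanging the order of summation gives
\begin{equation}\label{eq:loss}
\sum_{\ell>12}k(c_{\ell-1})\Lambda_{\ell-1}(\beta_{\ell-1}-\beta_\ell)\le\beta_{12}\Big(k(1/2)+13\int_{1/2}^{e/(1+e)}k(c)\,dc\Big).
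\end{equation}
Taking $w_\ell=1$ in \eqref{eq:abel} and $k$ constant in \eqref{eq:loss}, we see that $\sum\beta_\ell<\infty$. Hence $\liminf\ell\beta_\ell=0$.

Now take $w_\ell=2\theta_\ell-1$. We bound the three sums in \eqref{eq:abel} in turn.

\emph{The left side.} From $1-e^{-x}\le x/(1+x/2)$ and $\theta_\ell\ge1/2$ we get
\[
(\ell+\tfrac12)\beta_\ell-(\ell+\tfrac32)\beta_{\ell+1}\le\beta_\ell\Big(\frac{2\theta_\ell(\ell+3/2)}{\ell+1+\theta_\ell}-1\Big)\le w_\ell\beta_\ell.
\]
So the left side is at least $12.5\beta_{12}$.

\emph{The first sum on the right.} Use \eqref{eq:loss} with
\[
k=z'\cdot\Big(2-\frac1\theta\Big)=\frac{(1+(e-1)z)^2(1-2z)}{e(1-z)}.
\]
Its logarithmic derivative in $z$ is $2(e-1)/(1+(e-1)z)-1/((1-z)(1-2z))$. This is decreasing, and it is negative at $z(1/2)=1/(1+e)$. So $k$ is decreasing. Also $k(1/2)<0.5$, and the integral of $k$ equals $\int_{1/2}^{e/(1+e)}(2-1/\theta)\,d\theta<0.0823$. So this sum is at most $1.57\beta_{12}$.

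\emph{The second sum on the right.} By \eqref{eq:thetaU} it is at most
\[
\int_{2.17}^{1+e}\Big(\frac{2e}{e-1+U}-1\Big)dU=2e\log\frac{2e}{e+1.17}-(e-1.17)<0.274.
\]

Therefore $10.93\beta_{12}<0.274$. But $10.93\cdot0.0256>0.279$, which is a contradiction. By Lemma \ref{le:half}, this proves Proposition \ref{pr:part}.

\section{Appendix}\label{se:app}
We prove Lemmas \ref{le:safe}, \ref{le:arrival}, \ref{le:sound} and \ref{le:first}, in that order. For a set of edges $A=\{u_1<\dots<u_k\}$ to the right of $x$, put
\[
H_x(A)=\sum_{j<k}\Big(1-\frac{u_j-x}{u_{j+1}-x}\Big).
\]
This function is concave in each $u_j$. For $\alpha,\alpha'\in[0,1]$ we have $(1-\alpha)+(1-\alpha')\ge1-\alpha\alpha'$. So adding a point to $A$ increases $H_x(A)$ by an amount in $[0,1]$. For the same reason, $H_x((A\cap(x,w))\cup\{w\})$ is nondecreasing in $w$.

\subsection{Safe states}
\begin{proof}[Proof of Lemma \ref{le:safe}]
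We have $D\le1+N$. So \eqref{eq:count} gives $FN+K\le\epsilon F+\epsilon F(1+N)$, and hence $FN+K\le4\epsilon F$. By monotone convergence this holds for the whole period after $t_0$.

Condition on the history up to the first destruction of one of the two blockades. At that time $F-1$ levels have a particle on both edges. Say that such a level is \emph{touched} when one of these two particles first jumps or is hit. Each touching is a collision on edge $0$ or $1$ with conditional probability at least $1/2$. Unless a blockade is created on one of these edges, all $F-1$ levels are eventually touched. So by Azuma's inequality, with probability $1-o(1)$, there is either a creation or at least $F/3$ collisions on these two edges.

Toss in advance the coins for the next $\lfloor F/6\rfloor$ collisions on the remaining blockade. Since $F\ge q/2$, with probability at least $1/20$ one of them gives annihilation. So with probability at least $1/30$ there is either a creation, or at least $F/6$ collisions of the kind counted by $K$. The probability in the statement, multiplied by $F/180$, is therefore at most $2(FN+K)\le8\epsilon F$.
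\end{proof}

\subsection{From the Axelrod process to schedules}
Put $\zeta=(\log F)^{-1/2}$ and $M=\lceil F^{1-5\zeta}\rceil$. Note that $F^\zeta$ grows faster than every power of $\log F$. An edge is \emph{opened} when it first has a hole, and it \emph{starts} at its $M$th emission.

\begin{lem}[Delay]\label{le:delay}
Fix an edge and a number $T$, and let $t_1=(1-3\zeta)\Theta$. With high probability:
\begin{itemize}
\item[(a)] if the edge is opened at a time $t\le T\Theta$, then it emits fewer than $\sqrt F$ particles by time $t+\Theta/3$;
\item[(b)] if it is initially a blockade then it is not opened by time $t_1$, and otherwise it starts by time $t_1$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Particles arrive at rate at most $1$. So the expected number of initial holes and of annihilations on the edge, up to time $(T+1)\Theta$, is $O(\log F)$. With high probability this number is at most $F^{1/10}$. While that holds, the emission rate after $j$ emissions is at most $(F^{1/10}+j)/F$. The expected number of such emissions in time $\Theta/3$ is at most $F^{1/10+1/3}=o(\sqrt F)$.

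(b) Let $m(t)$ be the expected number of emissions from an edge by time $t$. This is also the expected number of arrivals. Hence $Fm'\le F/q+m+m/(q-1)$, and so $m(t_1)=O(F^{1-3\zeta})$. With high probability, up to time $t_1$, the edge and its two neighbours see no annihilation and have at most $F^{1-2\zeta}$ holes each.

While this holds, the number $h$ of holes on the edge increases at rate $h/F$. A hole is filled only by a particle of its own level from a neighbouring edge, so $h$ decreases at rate at most $2F^{-2\zeta}h/F$. Suppose that initially $h\ge1$. By comparison with a linear birth and death chain, $h\ge F^{1-4\zeta}$ at time $t_1$ with high probability. So the edge has started.
\end{proof}

Fix edges $x_0<x_1$, and put $n=x_1-x_0$. Let $\tau$ be the first time by which one of these two edges has emitted $\sqrt F$ particles. In the next lemma the constants may depend on $n$.

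\begin{lem}[Three potentials]\label{le:pot}
The following hold for the period before $\tau$.
\begin{itemize}
\item[(a)] The expected number of jumps from edges in $(x_0,x_1)$ is $O(F)$.
\item[(b)] Each edge $v\in(x_0,x_1)$ carries active particles for expected total time $O(\Theta)$. With high probability, after it starts it is nonempty for total time $o(\Theta)$.
\item[(c)] With high probability the following holds for all $t<t'$ and all edges $x<u$ in $[x_0,x_1]$ which have not started by time $t'$. If $A$ contains $u$ and all edges of $(x,u)$ which are nonempty at time $t$, then at most $FH_x(A)+o(F)$ particles arrive at $x$ from the right during $(t,t']$. The mirror statement also holds.
\end{itemize}
\end{lem}
\begin{proof}
(a) The particles of each level cut $[x_0,x_1]$ into pieces. Sum the squared lengths of these pieces over all levels. This sum lies in $[0,Fn^2]$. A jump from an interior edge increases it by at least $2$ in expectation. An emission from $x_0$ or $x_1$ decreases it by at most $n^2$. The claim follows.

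By (a) and Doob's inequality, a martingale obtained by centring bounded increments at these jumps stays below $F^{2/3}$ in absolute value, with high probability. We use this in both remaining parts.(b) Let $a_i$ and $b_i$ be the distances from $v$ to the nearest particle of level $i$, or end of the interval, on the left and on the right. Both are $0$ if $v$ is occupied at level $i$. Put $\Phi=\sum_i(a_ib_i)^2$. If $v$ has $h$ holes, then $h\le\Phi\le n^4h$.

Consider an emission from $v$, or a jump of an interior particle which realises some $a_i>0$ or $b_i>0$. It changes $\Phi$ by at most $n^4$, and increases it by at least $1$ in expectation. No other jump decreases $\Phi$, apart from the $O(\sqrt F)$ emissions from $x_0$ and $x_1$. It follows that, with high probability, $\Phi\ge M/2$ from the start of $v$ until $\tau$.

Put $\Psi=\log(\Phi+4n^8)$. Since $\log(1+r)\ge r-r^2$ for $|r|\le1/2$, each jump of the two kinds above increases $\Psi$ by at least $1/(2\Phi+8n^8)$ in expectation. When $v$ carries active particles it emits at rate $h/F$. So these jumps then give $\Psi$ a drift of at least $1/(10n^8F)$.

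An emission from an end can decrease $\Psi$ only at a level where $v$ has a hole, and then by $O(1/h)$. Suppose first that the end has at least $F/2$ particles. The emitted level is uniform among these, so the expected decrease is $O(1/F)$, and the total from such emissions is $o(1)$. Before $\tau$, an end with fewer than $F/2$ particles has either been initially far from full or suffered at least $F/4$ annihilations. Therefore, for the first assertion of (b), we stop when an end is first opened; this is the only form in which it is used, and no emission from an end occurs before then. Since $\Psi$ ranges over an interval of length $O(\log F)$, the expected time is $O(\Theta)$.

For the second assertion, run from the start of $v$ until $\tau$, or until $\Phi<M/2$. In this period $v$ is not a blockade. The emissions from the ends decrease $\Psi$ by $O(\sqrt F/M)=o(1)$ in total, and $\Psi$ ranges over an interval of length $O(\zeta\log F)$. So $v$ is nonempty for expected time $O(\zeta\Theta)$.

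(c) For each level, evaluate $H_x$ on its particles in $(x,u)$ together with $u$. Sum over the levels, and add the number of arrivals at $x$ from the right so far. By concavity, a jump from an edge in $(x,u)$ does not increase this quantity in expectation. Indeed, a particle which reaches $x$ has a term equal to $1$, which passes to the count of arrivals. A particle which reaches $u$ or coalesces leaves a term equal to $0$, and an annihilation removes a point. Each of the at most $2M$ emissions from $x$ and $u$ adds at most $1$. So the quantity increases by at most $2M+2F^{2/3}=o(F)$ during $(t,t']$.
\end{proof}

To be explicit, the first assertion of Lemma \ref{le:pot}(b) is claimed only for the period before $x_0$ or $x_1$ is opened.

\begin{proof}[Proof of Lemma \ref{le:arrival}]
Fix $T$. Outside an event of arbitrarily small probability, the nearest $\lceil4T\rceil+2$ points of $W$ on each side of $0$ lie in a fixed finite window. We work on the event that the conclusions of Lemmas \ref{le:delay} and \ref{le:pot} hold for all edges and intervals in this window, with $T+1$ in place of $T$.

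Let $x_0<x_1$ be consecutive points of $W$ in the window. Suppose that $x_0$ is opened from the right at a time $t\le T\Theta$. We claim that $x_1$ was opened before time $t-\Theta/4$.

Suppose not. Then $\tau>t+\Theta/12$ by Lemma \ref{le:delay}(a). Call a time in $[0,t+\Theta/12]$ \emph{clean} if all started edges in $(x_0,x_1)$ are empty. By Lemma \ref{le:pot}(b), the other times in this period have measure $o(\Theta)$. Let $\emptyset=S_0\subset S_1\subset\dots\subset S_r$ be the distinct sets of started edges at clean times. Let $\rho(v)$ be the least $k$ with $v\in S_k$, or $\infty$ if there is none.

Take a clean time with set $S_k$, and an edge $x\notin S_k$. Choose earlier clean times with sets $S_0,\dots,S_{k-1}$, beginning at time $0$. Apply Lemma \ref{le:pot}(c) between consecutive ones. For the step from $S_{j-1}$ to $S_j$, take $u$ to be the first edge to the right of $x$ outside $S_j$, and take $A=(x,u]\setminus S_{j-1}$. Then $H_x(A)$ is the contribution to the load of the exposed edges with $\rho=j$. (If $k=0$, use $A=\{x+1\}$ from time $0$.) So the number of arrivals at $x$ from each side, up to the given clean time, is at most $F$ times the load from that side, plus $o(F)$.

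Only finitely many values of the load are possible, and the resistances have continuous laws. Hence, with high probability, an initial blockade which is opened but not started at a clean time has load at least its resistance, on the side from which it was opened.

By Lemma \ref{le:delay}(a), there is a clean time between the opening and the start of any initial blockade in $S_r$. This gives (S2). By Lemma \ref{le:delay}(b), throughout $[\Theta,5\Theta/4]$ the started edges are exactly those which were not initial blockades. This gives (S1). So $\rho$ is a schedule. There is also a clean time after $t$, so the load on $x_0$ from the right reaches its resistance. This contradicts the stability of $[x_0,x_1]$, and the claim is proved.

By the claim and its mirror image, a point of $W$ can be opened by time $T\Theta$ only if a neighbouring point of $W$ was opened at least $\Theta/4$ earlier. Starting from $0$, this cannot be iterated more than $4T$ times. The first assertion of the lemma follows.

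For the second, choose $n$ so that $W$ meets both $(-n,0)$ and $(0,n)$ with probability at least $1-\epsilon/2$. With high probability the nearest such points remain blockades until time $T\Theta$. Apply the first assertion of Lemma \ref{le:pot}(b) to each of the at most $n^2$ possible intervals between them. This gives
\[
\frac1{T\Theta}\int_0^{T\Theta}\frac{a(t)}F\,dt\le\frac\epsilon2+\frac{C_n}T+o(1),
\]
where $C_n$ depends only on $n$. It suffices to take $T>2C_n/\epsilon$.
\end{proof}

\subsection{Settled segments are stable}
\begin{proof}[Proof of Lemma \ref{le:sound}]
Fix a settled segment and a schedule $\rho$ on it, and run the procedure on this word. We discuss left ends, the right ends being symmetric. The depth of a settled segment is taken to be its length.

Write $X_x$ for the set of edges exposed to $x$ on its right. Call an end at $x$ with depth $y$ \emph{sound} if the sum of its charges is at least
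\[
H_x\big((X_x\cap(x,x+y))\cup\{x+y\}\big).
\]
For a sound end which has withstood its charges, we have the following.
\begin{equation}\label{eq:fact}
\parbox{0.82\textwidth}{If the load on $x$ from the right is at least its resistance, then $\rho(u)<\rho(x)$ for all $u\in(x,x+y]$.}
\end{equation}
Indeed, suppose that $\rho(u)\ge\rho(x)$ for such a $u$. Then every exposed edge $v$ lies to the left of $u$. Its successor $v'$ is at most $u$, and at most the next exposed edge. So the load is at most the sum of the charges, which is less than the resistance.

Call a broken end \emph{screening} if \eqref{eq:fact} holds with the open interval $(x,x+y)$ whenever $\rho(x)<\infty$. We show by induction that all ends are sound and that all broken ends are screening.

The first charge on a cell is $h_g=H_x(\{x+1,\dots,x+g\})$, so the end is sound. If it breaks, it is screening by (S1). A later charge $1/(y+1)$ covers the one new term in $H_x$, so it preserves soundness. If the end breaks, it is screening by \eqref{eq:fact} at its previous depth.

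Consider finally a step of a cascade. A screening end at $x$ with depth $y$ annexes a settled segment $[x^-,x]$. The new end at $x^-$ has a depth $y^-$ with $x^-+y^-\le x+y$. If $\rho(x)<\rho(x^-)$, the mirror image of \eqref{eq:fact} shows that the load on $x$ from the left is less than its resistance. By (S2) and screening,
\begin{equation}\label{eq:screen}
\rho(x)<\rho(x^-)\quad\Longrightarrow\quad\rho(u)<\rho(x)\ \text{ for all }u\in(x,x+y).
\end{equation}
So no edge of $(x,x+y)$ is exposed to $x^-$. The charge needed to keep $x^-$ sound is therefore at most $\max(0,1-(x-x^-)/y^-)\le1-1/y^-$. The procedure charges at least this much. If the new end breaks, apply \eqref{eq:fact} to the settled segment $[x^-,x]$ and then apply \eqref{eq:screen}. This shows that the new end is screening.

At the end, apply \eqref{eq:fact} to the two ends of the given segment. Both have $\rho=\infty$, so neither load reaches its resistance.
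\end{proof}

\subsection{Initial expectations}
\begin{proof}[Proof of Lemma \ref{le:first}]
Since $s_g\le2/(g+1)$, we have $gs_g^2\le1$ and so $\Lambda_*\le1$. The length of an infected cell has law $Q(g)=P_g(1-s_g^2)/(1-c_*)$. Any law proportional to $(1-p)^g$ times a fixed function of $g$ decreases stochastically as $p$ grows. In particular $c_*$ increases with $p$, and the mean length $\lambda=\Lambda_*/c_*$ of a settled cell decreases. For $p=1/e$ we have $c_*=0.5003\ldots$ and $\Lambda_*=0.715\ldots$. So always $c_*\ge1/2$ and $\lambda\le1.44$.

We count two disjoint families of surviving words.

\emph{Words with one infected cell.} Let this cell have length $g\le9$, and let exactly one of its ends break. Let the adjacent settled cell on that side have length $g'\le3$. Suppose that there is no further break. The remaining charges at the two ends add up to $1+2(h_{g+g'}-h_{g+1})$. This is at most $1$, $1.5$ and $1.9$ for $g'=1,2,3$. The core has length at most $12$, and it may be flanked by any settled cells. So these words have weight at least
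\[
U_*^2\cdot2\sum_{g=2}^9P_gs_g(1-s_g)\cdot\big(e^{-1}P_1+e^{-1.5}P_2s_2^2+e^{-1.9}P_3s_3^2\big).
\]
This is $U_*$ times the $Q$-expectation of a decreasing function of $g$, times the $P$-expectation of another. So it increases with $p$. For $p=1/e$ it exceeds $4\cdot2\cdot0.138\cdot0.158>0.17$.

\emph{Words with at least two infected cells.} Such a word has a first and a last infected cell, an arbitrary word between them, and settled cells outside them. Consider the outer end of the first infected cell. Continue to charge it until its depth is $12$, regardless of the length of its segment, and with an unlimited supply of settled cells. Let $J$ be the number of walls broken. The actual charges at this end form an initial part of this sequence. So this side of the word survives if it has at least $J$ settled cells, and at most $J$ of them join the core.

Let $f(y)$ be the expectation of $2^{-J}$ starting from an unbroken end of depth $y$. Let $b(y)$ be the same expectation starting from an end of depth $y$ which has just broken, with this break included in $J$. Let $\tilde f(y)$ and $\tilde b(y)$ be the corresponding expectations of $J2^{-J}$. For $y\ge12$ the values are
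\[
f=1,\qquad b=\frac1{1+e},\qquad\tilde f=0,\qquad\tilde b=\frac{2e}{(1+e)^2}.
\]
For $y<12$, put $\alpha=e^{-1/(y+1)}$ and $\alpha'=e^{-y/(y+1)}$. Then
\begin{align*}
f(y)&=\alpha f(y+1)+(1-\alpha)b(y+1),&
b(y)&=\tfrac12\big(\alpha'f(y+1)+(1-\alpha')b(y+1)\big),\\
\tilde f(y)&=\alpha\tilde f(y+1)+(1-\alpha)\tilde b(y+1),&
\tilde b(y)&=b(y)+\tfrac12\big(\alpha'\tilde f(y+1)+(1-\alpha')\tilde b(y+1)\big).
\end{align*}
Given that a cell of length $g$ is infected, its outer end withstands the first charge with probability $s_g/(1+s_g)$. So the conditional expectations of $2^{-J}$ and $J2^{-J}$ are
\[
\varphi_g=\frac{s_gf(g)+b(g)}{1+s_g},\qquad\tilde\varphi_g=\frac{s_g\tilde f(g)+\tilde b(g)}{1+s_g}.
\]
Their values are shown in Table \ref{ta:num}. For all $g\ge2$ we have $\varphi_g\ge\varphi_2$ and $0.99\le\tilde\varphi_g/\varphi_g\le1.47$.

\begin{table}[t]
\centering
\caption{The recursion for the first stage, rounded to four places.}\label{ta:num}
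\begin{tabular}{rccccccc}
\toprule
$g$&$s_g$&$f(g)$&$b(g)$&$\tilde f(g)$&$\tilde b(g)$&$\varphi_g$&$\tilde\varphi_g$\\
\midrule
2&.6065&.3611&.1533&.2707&.2943&.2318&.2854\\
3&.4346&.4372&.1690&.2550&.3105&.2502&.2937\\
4&.3385&.5088&.1849&.2347&.3264&.2668&.3032\\
5&.2771&.5770&.2008&.2111&.3415&.2824&.3132\\
6&.2346&.6424&.2164&.1848&.3559&.2973&.3234\\
7&.2033&.7055&.2317&.1565&.3693&.3117&.3333\\
8&.1795&.7666&.2466&.1265&.3816&.3257&.3428\\
9&.1606&.8260&.2609&.0953&.3921&.3391&.3510\\
10&.1453&.8841&.2735&.0633&.3988&.3509&.3562\\
11&.1327&.9415&.2806&.0314&.3986&.3580&.3556\\
12&.1221&1&.2689&0&.3932&.3485&.3504\\
\bottomrule
\end{tabular}
\end{table}

Words of any given positive length have weight $p$. So for every integer $m$, the words of length at most $m$ have weight at least $p\max(m+1,0)$. We apply this to the word between the two infected cells. On each side the settled cells contribute weight $U_*c_*^J\ge U_*2^{-J}$, and the first $J$ of them have mean total length $\lambda J$. After this replacement we drop the maximum and take expectations. The words in this family with core length at most $n$ then have weight at least
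\begin{equation}\label{eq:flat}
p\,(\EE_Q\varphi)^2\,(n+1-2\mu),\qquad\text{where }\ \mu=\frac{\EE_Q[g\varphi_g+1.44\,\tilde\varphi_g]}{\EE_Q\varphi}.
\end{equation}
Write $Q_0$ for $Q$ at $p=1/e$. Summing the geometrically convergent series gives, to four places,
\[
\EE_{Q_0}\varphi=0.2640,\qquad\EE_{Q_0}[g\varphi_g]=1.1278,\qquad\EE_{Q_0}\tilde\varphi=0.3032,\qquad\EE_{Q_0}g=4.0084.
\]
So $\mu<6$ at $p=1/e$. The function $g+1.44\tilde\varphi_g/\varphi_g$ is increasing in $g$, and $\mu$ is its mean under the law proportional to $Q(g)\varphi_g$. Hence $\mu<6$ for all $p\ge1/e$.

It remains to check that $\sqrt p\,\EE_Q\varphi\ge0.16$. With $r=(1-p)/(1-1/e)$ we have
\[
Q(g)\ge r^{g-2}Q_0(g)\ge\big(1-(g-2)(1-r)\big)Q_0(g).
\]
The values above give $\EE_{Q_0}[(g-2)(\varphi_g-\varphi_2)]<0.139$. Since $\varphi_g\ge\varphi_2$, it follows that
\[
\sqrt p\,\EE_Q\varphi\ge\sqrt p\,\big(0.2639-0.22(p-1/e)\big).
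\]
The right side is concave in $p$, and it exceeds $0.16$ at $p=1/e$ and at $p=1/2$. For $p\ge1/2$ we have $\sqrt p\,\varphi_2>0.16$.

So \eqref{eq:flat} is at least $0.0256(n-11)$ for $n\ge12$. Adding the first family, and $U_*\ge2$, completes the proof.
\end{proof}

\end{document}
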